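# Torsion of disk maps and deformations of dynamically convex Reeb flows

Claude

*Autonomous unpublished manuscript*

**Abstract:** The lower torsion of a lifted area preserving diffeomorphism of the disk is the slowest asymptotic rate at which its iterates turn tangent vectors. We prove that, for every real $a$, the maps with lower torsion greater than $a$ form a contractible space. The main step sweeps a thin Dehn twist across the disk along curves which are straight for an angle function built from the dynamics. We deduce that the contact forms on $S^3$ adapted to the trivial open book, whose linearized flow asymptotically makes more than one turn per return to a page, form a weakly contractible space. Every such form can therefore be joined to the standard one through dynamically convex forms. We do not decide whether all dynamically convex forms can.

## Introduction

A positive contact form on $S^3$ is *dynamically convex* if every closed Reeb orbit $\gamma$ has Conley–Zehnder index at least 3. Equivalently, the rotation number $\rho(\gamma)$ of the linearized flow, counted in turns in a global trivialization, is greater than 1. Hofer, Wysocki and Zehnder ([HWZ]) introduced this class. They showed that it contains the forms induced on strictly convex hypersurfaces of $\mathbb R^4$, and that each of its members has a closed orbit bounding a disk-like global surface of section.

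Can every dynamically convex form be deformed to the standard one through dynamically convex forms? For convex hypersurfaces one interpolates support functions. This does not answer the question, since Chaidez and Edtmair ([CE]) found dynamically convex forms which come from no convex hypersurface; toric examples appear in [DGZ]. As far as we know, the question is open. The difficulty is that a large deformation creates closed orbits unrelated to the original ones, and all their indices must be controlled.

We give an affirmative answer for the class of flows singled out by Florio and Hryniewicz ([FH]). They compare the rotation of the linearized flow with the linking of orbits with the boundary of the section. When the asymptotic ratio exceeds one turn, they prove that the flow is right-handed in the sense of Ghys ([G]). Their condition does not require the flow to be integrable or close to the Hopf flow. Theorem 4.2 shows that, once the open book is fixed, the forms satisfying it make up a weakly contractible space. The same holds for every smaller threshold.

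The result rests on a theorem about the disk. The asymptotic rotation of tangent vectors under a surface map, or *torsion*, goes back to Ruelle ([R]; see also [BB]). In Theorem 3.3 we show that all strict superlevel sets of the lower torsion are contractible.

The proof compares a map $f$ with the same map followed by a full turn. In Section 1, averaging converts a bound on the torsion of $f$ into a pointwise inequality for a distorted measure of angles. In Section 2 we show that a thin Dehn twist almost preserves this inequality if its core is convex for the distorted angles. In Section 3 we sweep such a twist across the disk, which adds the full turn. After many turns there is enough slack to undo $f$. The use of a strong shear of the right sign is familiar from surgery on Anosov flows ([HT]), and the strategy of adding loops is familiar from the theory of locally convex curves ([SS]). Section 4 passes to $S^3$ through the dictionary between disk maps and Reeb flows used in [ABHS].

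Our answer to the question above is partial: a dynamically convex form need not satisfy the condition of [FH]. If the ratio is merely positive, we obtain a deformation along which all indices are at least 1 (Corollary 4.3).

## 1. Torsion and angle functions

Let $\mathbb D_r\subset\mathbb C$ be the closed disk of radius $r$ about the origin, $\mathbb D=\mathbb D_1$ and $\omega=\pi^{-1}dx\wedge dy$. Angles are measured in turns. The Hamiltonian field of $H$ is $X_H=\pi i\nabla H$, so that $\omega(X_H,\cdot)=-dH$ and $|z|^2$ generates one counterclockwise turn in unit time.

We identify the universal cover of the bundle of tangent directions with $\mathbb D\times\mathbb R$, the point $(z,\theta)$ standing for the vector $e^{2\pi i\theta}$ at $z$. Let $\mathcal G$ be the group of $\omega$-preserving diffeomorphisms of $\mathbb D$, each equipped with a lift of its derivative to $\mathbb D\times\mathbb R$. We use the $C^\infty$ topology. The rotation $R_b\in\mathcal G$ acts by $(z,\theta)\mapsto(e^{2\pi ib}z,\theta+b)$. The *full turn* $R_1$ covers the identity and is central.

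We use two standard consequences of the theorems of Smale ([Sm]) and Moser ([Mo]).

- The group $\mathcal G$ is a contractible absolute neighbourhood retract.
- A compact family of area preserving diffeomorphisms supported in a fixed compact subset of an open disk contracts to the identity, with supports in a possibly larger compact subset.

In both cases the contraction of a compact family may be taken smooth in the homotopy parameter and stationary at the identity.

An *angle function* is a smooth function $\alpha:\mathbb D\times\mathbb R\to\mathbb R$ with
$$\partial_\theta\alpha>0,\qquad \alpha(z,\theta+\tfrac12)=\alpha(z,\theta)+\tfrac12 .$$
The coordinate $\theta$ is an example. For $f\in\mathcal G$, set
$$m_\alpha(f)=\min(\alpha\circ f-\alpha).$$
Then $m_\alpha(fg)\ge m_\alpha(f)+m_\alpha(g)$ and $|m_\alpha-m_\theta|\le 2\max|\alpha-\theta|$. Hence the *lower torsion*
$$\tau(f)=\lim_{k\to\infty}\frac{m_\alpha(f^k)}k=\sup_k\frac{m_\alpha(f^k)}k$$
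exists and does not depend on $\alpha$. In particular,
$$\tau(gf)\ge m_\alpha(g)+m_\alpha(f).\tag{1}$$
The set $\mathcal G_a=\{f\in\mathcal G\mid\tau(f)>a\}$ is open and contains $R_b$ for $b>a$.

**Lemma 1.1:** *Given a compact family in $\mathcal G_a$, there are $\epsilon>0$ and angle functions $\alpha_f$, depending continuously on the member $f$, with the following properties.*

*(a) $m_{\alpha_f}(f)\ge a+2\epsilon$.*

*(b) The value of $\alpha_f$ on the positive tangent to $\partial\mathbb D$ has positive derivative along $\partial\mathbb D$.*

*(c) If $f$ is a rotation outside $\mathbb D_r$, then $\alpha_f-\theta$ is constant there.*

**Proof:** The inequality $m_\theta(f^k)>ka$ is open in $f$ and passes from $k$ to its multiples. By compactness one value of $k$ serves the whole family. Take
$$\alpha_f=\frac1k\sum_{j=0}^{k-1}\theta\circ f^j.$$
This is an angle function, and $\alpha_f\circ f-\alpha_f=(\theta\circ f^k-\theta)/k$, which gives (a). Each $f^j$ restricts to an orientation preserving diffeomorphism of the boundary and takes tangents to tangents, which gives (b). If $f=R_b$ outside $\mathbb D_r$, then $\alpha_f=\theta+b(k-1)/2$ there. ∎

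Suppose $f$ is a rotation near the boundary. Extend it to the plane by that rotation and define the *rescalings*
$$f^{[\mu]}(z)=\mu f(z/\mu),\qquad 0<\mu\le1.$$
They belong to $\mathcal G$, and $\tau(f^{[\mu]})=\tau(f)$.

## 2. Thin twists

Let $c$ be a smooth simple closed curve in the interior of $\mathbb D$, oriented counterclockwise. We call $c$ *$\alpha$-convex* if the value of $\alpha$ on its tangent is nondecreasing along $c$. For $\alpha=\theta$ this is ordinary convexity, with straight pieces allowed.

For $z$ near $c$, let $Y(z)$ be the signed $\omega$-area between $c$ and the parallel curve through $z$, positive on the outside. The orbits of $V=X_Y$ are the parallel curves. They all have period 1, since the period is the derivative of the enclosed area with respect to $Y$. The tangent to a simple closed curve turns once, so the time one map of $V$ acts on directions by $\theta\mapsto\theta+1$.

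Fix a smooth function $\phi$ which is 0 on $(-\infty,0]$, is 1 on $[1,\infty)$ and has $\phi'>0$ on $(0,1)$. For small $\delta$, put $\psi(Y)=\phi(Y/\delta)$. The *thin twist* $T_{c,\delta}\in\mathcal G$ is the identity inside $c$, the time one map of $\psi(Y)V$ on the annulus $0\le Y\le\delta$, and $R_1$ outside this annulus. It depends continuously on $c$.

We also admit circles $|z|=\ell$ with $\ell\le1$, for which the annulus may protrude from $\mathbb D$. The twist then preserves $\mathbb D$ and we take its restriction.

For a vector field $W$, let $D_\alpha W$ be the derivative of $\alpha$ along the induced flow on directions. Writing $v=e^{2\pi i\theta}$,
$$D_\alpha W=d_z\alpha(W)+\frac{\partial_\theta\alpha}{2\pi}\det(v,DW\,v).$$
Since $\det(v,V)=\pi\,dY(v)$, any smooth function $h$ satisfies
$$D_\alpha\big(h(Y)V\big)=h(Y)\,D_\alpha V+\tfrac12\,\partial_\theta\alpha\;h'(Y)\,p^2,\qquad p=dY(v).\tag{2}$$

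**Lemma 2.1:** *Consider a compact family of pairs $(\alpha,c)$ in which $c$ is $\alpha$-convex, and let $\epsilon>0$. For all sufficiently small $\delta$, every pair satisfies $m_\alpha(T_{c,\delta})\ge-\epsilon$.*

**Proof:** The set $\{Y=0,\ p=0\}$ consists of the directions tangent to $c$, and there $D_\alpha V\ge0$ by hypothesis. The distance from this set is at most a constant times $|Y|+|p|$. So there is a constant $C$, uniform over the family, such that near $c$
$$D_\alpha V\ge-C(|Y|+|p|),\qquad |D_\alpha V|\le C,\qquad \tfrac12\partial_\theta\alpha\ge 1/C .$$
Off the annulus, the twist changes $\alpha$ by 0 or by 1. On the annulus, $Y$ is constant along the flow, so we may treat each level separately. Fix $\eta<1/2$ with $C\eta\le\epsilon$.

On levels with $\psi\le\eta$, formula (2) gives $D_\alpha(\psi V)\ge-C\eta$.

On levels with $\psi\ge1-\eta$, the twist is the time one map of $(\psi-1)V$ followed by that of $V$. By (2) the first decreases $\alpha$ by at most $C\eta$. The second increases it by 1.

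On the remaining levels, $\psi'\ge c_\eta/\delta$ for some $c_\eta>0$ independent of $\delta$. Therefore
$$D_\alpha(\psi V)\ge-C\delta-C|p|+\frac{c_\eta}{C\delta}p^2\ge-C\delta-\frac{C^3\delta}{4c_\eta},$$
which is at least $-\epsilon$ for small $\delta$. Integrating over unit time proves the lemma. ∎

For a round circle, $V$ is the rotation field about its centre and $D_\theta V=1$. So (2) also shows the following.

**Lemma 2.2:** *A map which rotates concentric circles by an angle that is a nonnegative, nondecreasing function of the radius does not decrease $\theta$.* ∎

## 3. Contractibility

The central step adds a full turn without letting the torsion drop to $a$. Set $r=1/10$.

**Proposition 3.1:** *Let $F$ be a compact family in $\mathcal G_a$ whose members are rotations outside $\mathbb D_r$. Then $F$ is homotopic to $R_1F$ in $\mathcal G_a$. A member equal to $R_b$ outside $\mathbb D_r$ moves through maps which, outside $\mathbb D_{3/4}$, are rotations by angles in $[b,b+1]$.*

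**Proof:** Take $\epsilon$ and $\alpha=\alpha_f$ from Lemma 1.1, and subtract a constant so that $\alpha=\theta$ outside $\mathbb D_r$. Let $c_0$ be the circle $|z|=1/2$, and let $c_1$ be the circle of radius $r/4$ about the point $(0,5r/2)$.

*There is a path of $\alpha$-convex curves in $\mathbb D_{1/2}$ from $c_0$ to $c_1$, depending continuously on $\alpha$.*

Let $W(z)$ be the unit vector at $z$ on which $\alpha$ vanishes. This is a smooth field equal to $\partial_x$ outside $\mathbb D_r$, and we extend it to the plane. It has no zeros, so by the Poincaré–Bendixson theorem it has no bounded half-orbit. Thus, for $y\in[-2r,2r]$, the orbit starting at $(-2r,y)$ reaches the line $x=2r$ at a point $(2r,y')$. It stays in the square $[-2r,2r]^2$, whose top and bottom are orbits, and it is horizontal near both ends. Call this arc $\ell_y$. It depends continuously on $y$ and $\alpha$, and $\alpha$ is constant on its tangents.

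Complete $\ell_y$ to a closed curve by three arcs:

- a convex cap in the strip $2r\le x\le3r$, from $(2r,y')$ to $(2r,3r)$;
- the segment from $(2r,3r)$ to $(-2r,3r)$;
- a convex cap in the strip $-3r\le x\le-2r$, from $(-2r,3r)$ to $(-2r,y)$.

For the caps we use affine images of one convex arc with infinite order contact with the horizontal at its ends. The resulting curve is smooth and simple. It is $\alpha$-convex, because $\alpha=\theta$ along the three added arcs.

For $y=-2r$ it is an ordinary convex curve surrounding $\mathbb D_r$. For $y=2r$ it is an ordinary convex curve surrounding $c_1$ and lying above $\mathbb D_r$. Interpolating gauge functions joins the first to $c_0$ and the second to $c_1$, through convex curves disjoint from $\mathbb D_r$. □

*There is a path $g_u$ in $\mathcal G$ from the identity to $R_1$, depending continuously on $\alpha$, with $m_\alpha(g_u)\ge-\epsilon$.*

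Choose $\delta$ by Lemma 2.1 for all the curves just constructed, and small enough that the annuli lie in $\mathbb D_{3/4}$ and the one about $c_1$ misses $\mathbb D_r$. The path has three parts, each with a parameter $u\in[0,1]$.

First rotate the circles about the origin by the angle $u\psi$, where $\psi$ is the profile of $T_{c_0,\delta}$. This joins the identity to $T_{c_0,\delta}$. These maps are the identity inside $c_0$, and $\alpha=\theta$ outside it. So $m_\alpha\ge0$ by Lemma 2.2.

Next move the curve from $c_0$ to $c_1$, using the twists $T_{c,\delta}$. Here $m_\alpha\ge-\epsilon$.

Finally rotate the circles about the centre of $c_1$ by the angle $u+(1-u)\psi$, where $\psi$ is now the profile of $T_{c_1,\delta}$. This joins $T_{c_1,\delta}$ to $R_1$. These maps equal $R_1$ outside a small disk on which $\alpha=\theta$. So again $m_\alpha\ge0$. □

By (1), $\tau(g_uf)\ge a+\epsilon$, and $g_uf$ is the required homotopy. ∎

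To apply the proposition to an arbitrary family we must prepare the boundary.

**Lemma 3.2:** *Every compact family in $\mathcal G_a$ is homotopic in $\mathcal G_a$ to a family whose members equal $R_N$ on a fixed collar of $\partial\mathbb D$, for some integer $N$.*

**Proof:** Take $\epsilon$ and $\alpha=\alpha_f$ from Lemma 1.1. Choose Hamiltonians $H_t$, continuous in $f$ and vanishing on $\partial\mathbb D$, whose time one map is $f^{-1}$. Let $\chi$ be a cutoff function equal to 1 near 0 and to 0 on $[1/2,\infty)$. For small $\eta$, put $w=(1-|z|^2)/\eta$ and let $g_t$ be the flow of $\chi(w)H_t$. It is supported in the collar $w\le1$, and $g_1f$ is the identity near the boundary.

*There is a constant $C$, independent of $\eta$, $f$ and $t\in[0,1]$, with $m_\alpha(g_t)\ge-C$.*

Let $s$ be the polar angle. In the coordinates $(s,w)$, the area form is $\eta\,ds\wedge dw$. The Hamiltonian is $\eta\,\chi(w)\,w\,h_t(s,\eta w)$, with $h_t$ smooth and independent of $\eta$. In these coordinates the vector field is therefore bounded in $C^1$, uniformly in $\eta$. Hence the displacement in $s$ is bounded, and so is the turning of tangent vectors relative to the coordinate frame. That frame differs from an orthonormal polar frame by a positive diagonal matrix, which changes angles by less than $1/4$. This bounds $m_\theta(g_t)$, and so also $m_\alpha(g_t)$. □

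Fix an integer $N\ge C$. By Lemma 1.1(b), there is $\ell_0<1$ such that the circles $c_\ell=\{|z|=\ell\}$ are $\alpha$-convex for $\ell_0\le\ell\le1$. Choose $\delta$ so that $m_\alpha(T_{c_\ell,\delta})\ge-\epsilon/N$ for these circles, and so that the annulus of $T=T_{c_{\ell_0},\delta}$ lies in the interior of $\mathbb D$. For $\ell=1$ the twist is the identity of $\mathbb D$. By (1), the maps $T_{c_\ell,\delta}^Nf$ join $f$ to $T^Nf$ in $\mathcal G_a$.

Now take $\eta$ so small that $T=R_1$ on the collar $w\le1$. On this collar $T^Ng_t$ increases $\alpha$ by at least $N-C\ge0$. Elsewhere it equals $T^N$. So $m_\alpha(T^Ng_t)\ge-\epsilon$, and the path $T^Ng_tf$ stays in $\mathcal G_a$. Its endpoint equals $R_N$ near the boundary. ∎

**Theorem 3.3:** *For every $a\in\mathbb R$, the space $\mathcal G_a$ is contractible.*

**Proof:** Consider a compact family in $\mathcal G_a$. Lemma 3.2 and rescaling deform it to a family $F$ as in Proposition 3.1. Let $F_u$ be a contraction of $F$ in $\mathcal G$. By compactness, $m_\theta\ge-C$ throughout this contraction. Choose a positive integer $N>a+C$.

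Applying Proposition 3.1 $N$ times deforms $F$ to $R_NF$ in $\mathcal G_a$. Then $R_NF_u$ contracts $R_NF$ in $\mathcal G_a$, by (1). So $\mathcal G_a$ is weakly contractible. Being open in an absolute neighbourhood retract, it is contractible. ∎

For Reeb flows we need a version which keeps the boundary fixed. Let $\mathcal G^\partial$ be the set of elements of $\mathcal G$ equal to $R_1$ near $\partial\mathbb D$. Families in $\mathcal G^\partial$ are always understood to have a common such collar.

**Corollary 3.4:** *For $a<1$, every compact family in $\mathcal G^\partial\cap\mathcal G_a$ contracts to $R_1$ within $\mathcal G^\partial\cap\mathcal G_a$.*

**Proof:** Rescale the family so that it equals $R_1$ outside $\mathbb D_{r/2}$. Repeat the previous argument with a contraction $F_u$ to $R_1$ through maps equal to $R_1$ outside $\mathbb D_r$. This leads to $R_{N+1}$, which we join to $R_1$ by rotations. Each map in this homotopy equals some $R_b$, $b\ge1$, outside $\mathbb D_{3/4}$.

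On the annulus $3/4\le|z|\le1$, replace $R_b$ by the rotation of each circle through the angle $1+(b-1)\chi(|z|)$. Here $\chi$ is a fixed function with values in $[0,1]$, equal to 1 near $3/4$ and to 0 near 1. Tangents to these circles turn by at least $k$ in $k$ iterations, so all vectors on the annulus turn by at least $k-1/2$. Both the annulus and $\mathbb D_{3/4}$ are invariant. Hence the lower torsion is still greater than $a$. ∎

## 4. Reeb flows

Write $S^3=\{|z_1|^2+|z_2|^2=1\}$, and let $t$ and $s$ be the arguments of $z_1$ and $z_2$, in turns. The level sets of $t$ are the pages of the trivial open book, with binding $B=\{z_1=0\}$. The standard contact form is
$$\lambda_0=|z_1|^2dt+|z_2|^2ds,$$
and its Reeb flow is the Hopf flow.

A positive contact form $\lambda$, with Reeb field $X$, is *adapted* if $B$ is a Reeb orbit and $dt(X)$ has a positive lower bound on $S^3\setminus B$. By Stokes' theorem on a page, $ds(X)>0$ along $B$. Dynamically convex forms admit such open books ([HWZ]; see [FH] for the behaviour at the binding), though our proofs do not use this fact.

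Take an orbit segment and a direction in $TS^3/X$ at its initial point. Let $\operatorname{rot}$ be the angle through which the linearized flow turns this direction, in a global trivialization. A change of trivialization alters $\operatorname{rot}$ by a bounded amount. Let $\Delta t$ and $\Delta s$ be the increments of $t$ and $s$ along the segment, when defined.

Let $\mathcal A_a$ be the space of adapted forms for which there are $\epsilon>0$ and $C$ such that
$$\operatorname{rot}\ge(a+\epsilon)\Delta t-C\tag{3}$$
for all orbit segments off $B$ and all directions. We give it the $C^\infty$ topology. For $a=1$ this is the condition of [FH]. For the Hopf flow, $\operatorname{rot}=2\Delta t$.

The constants in (3) are locally uniform in $\lambda$. Indeed, for some duration $L$, all segments of duration $L$ satisfy $\operatorname{rot}-(a+\epsilon/2)\Delta t\ge1$. The left hand side stays positive for nearby adapted forms, because their flows extend continuously to the compact solid torus obtained by blowing up $B$, on which $t$ is smooth.

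Near $B$, identify $TS^3/X$ with $\ker ds$ and let $\operatorname{rot}_1$ be the turning measured in the coordinate $z_1$. Off $B$, identify it with $\ker dt$ and let $\operatorname{rot}_2$ be the turning measured in the coordinate $z_2$.

**Lemma 4.1:** *Up to bounded errors, $\operatorname{rot}=\operatorname{rot}_1+\Delta s$ for segments in a small tube about $B$, and $\operatorname{rot}=\operatorname{rot}_2+\Delta t$ for all segments off $B$.*

**Proof:** On the bundle of directions in $TS^3/X$, consider the circle valued functions $\beta_1=\arg dz_1+s$ and $\beta_2=\arg dz_2+t$, defined through the two identifications. Each is an orientation preserving coordinate on the fibres and increases by $1/2$ under the antipodal map.

On the radial direction pointing away from $B$, we have $\beta_1=t+s$ and $\beta_2=t+s+1/2$. So $\beta_2-\beta_1$ has a continuous real lift with values in $(0,1)$. A partition of unity then patches $\beta_1$ and $\beta_2$ into a global function of degree one on the fibres. Since $S^3$ is simply connected, this function differs from the angle in a global trivialization by a bounded real function. ∎

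**Theorem 4.2:** *For every $a\le1$, the space $\mathcal A_a$ is weakly contractible.*

**Proof:** Take a family in $\mathcal A_a$ parametrized by a sphere. All choices below are continuous in the parameter, and all constants are uniform. Multiplying by constants, we may assume $\int_B\lambda=1$. Pulling back by an isotopy which preserves $B$ and $t$ keeps us in $\mathcal A_a$.

*We may assume that $d\lambda=d\lambda_0$ near $B$.*

Write $z=z_1$. Near $B$, the restriction of $d\lambda$ to the disks $s=\text{const}$ is $w(s,z)\,\omega$, with $w>0$. The radial substitution
$$z\mapsto z\Big(2\int_0^1w(s,vz)\,v\,dv\Big)^{1/2}$$
turns it into $\omega$. This substitution extends to an isotopy of $S^3$ preserving $B$ and $t$. So we may assume that, near $B$,
$$d\lambda=\omega-dG\wedge ds,\qquad G=O(|z|^2).$$
The orbits solve $dz/ds=X_G$. The lower bound on $dt(X)$ says that the Hessian $Q_s$ of $G$ at $z=0$ is positive definite.

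Given $e>0$ and $0<r_1<r_0$, choose a cutoff $\chi(|z|)$ with values in $[0,1]$, equal to 1 near 0, supported in $|z|<r_1$, and satisfying $|z||\chi'|+|z|^2|\chi''|\le e$. A slowly varying function of $\log|z|$ will do. For $u\in[0,1]$, set
$$G_u=G+u\chi\,(|z|^2-G),\qquad\lambda^u=\lambda-(G_u-G)\,ds .$$
For small $r_1$ these forms are $C^1$-close to $\lambda$, hence contact. Also $d\lambda^1=d\lambda_0$ near $B$. With $A=(1-u\chi)Q_s+2u\chi I$, on the tube $|z|\le r_0$ we have
$$D^2G_u=A+O(e+r_0),\qquad\nabla G_u=Az+O(e+r_0)|z|.$$
The matrices $A$ are bounded and uniformly positive definite. So for small $e$ and $r_0$ the forms $\lambda^u$ are adapted. Moreover $dt/ds$ and $|d\log|z|/ds|$ are bounded in the tube, independently of $r_1$.

It remains to verify (3). Along an orbit in the tube, consider the linear system $\xi'=\pi iA\xi$. The directions of the position vector $z$ and of any linearized solution both obey the equation for the direction of $\xi$, up to an error $O(e+r_0)$. Any two solutions of a planar linear system have total turnings differing by less than $1/2$. By Gronwall's inequality we can therefore fix $e$ and $r_0$ so that $|\operatorname{rot}_1-\Delta t|\le1$ whenever $\Delta s\le2$.

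By Lemma 4.1, every segment in the tube and off $B$ then satisfies
$$\operatorname{rot}\ge\Delta t+\tfrac12\Delta s-C\ge(1+c)\Delta t+\tfrac14\Delta s-C,\tag{4}$$
with $c>0$ and $C$ independent of $r_1$ and $u$.

Now cut an arbitrary orbit segment of $\lambda^u$ into *deep visits* and the pieces between them. A deep visit is a maximal stay in $|z|\le r_0$ which meets $|z|<r_1$. The pieces between deep visits are orbit segments of $\lambda$ and satisfy (3). Each deep visit satisfies (4). Except possibly for the first and the last, each also has $\Delta s$ at least a constant times $\log(r_0/r_1)$.

For $r_1$ small, the term $\Delta s/4$ thus absorbs the additive constants of the visit and of the next piece. Adding up gives (3) for $\lambda^u$, with slope $\min(a+\epsilon,1+c)>a$. □

From now on write $z=z_2\in\mathbb D$ and $\nu=|z|^2ds$, so that $d\nu=\omega$. Let $\mathcal H$ be the convex set of functions $H:\mathbb R/\mathbb Z\times\mathbb D\to\mathbb R$ equal to $|z|^2-1$ near the boundary. Each defines a one-form
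$$\lambda_H=\nu-H\,dt$$
on $S^3$, equal to $\lambda_0$ near $B$. Off $B$, the kernel of $d\lambda_H$ is spanned by $\partial_t+X_H$. Let $f_H\in\mathcal G^\partial$ be the time one map of $H$.

*We may assume that $d\lambda=d\lambda_H$, with $H\in\mathcal H$.*

On each page, $d\lambda$ and $\omega$ are area forms which agree near the boundary and have integral 1. Moser's argument, applied page by page, gives an isotopy preserving $t$ after which they agree on the whole page. Then $d\lambda-d\lambda_0=\zeta\wedge dt$, where $\zeta$ is closed and compactly supported on each page. Its compactly supported primitive determines $H$. □

Condition (3) depends only on the kernel of $d\lambda$. By Lemma 4.1, for $d\lambda_H$ it is equivalent to $\tau(f_H)>a-1$. We must also keep track of whether $d\lambda_H$ has a contact primitive.

For $f\in\mathcal G^\partial$, define $\sigma_f$ by $d\sigma_f=f^*\nu-\nu$ and $\sigma_f=1$ near the boundary. By Cartan's formula, $\sigma_{f_H}(z)$ is the integral of $\lambda_H$ over one return of the orbit through $(0,z)$. Call $f$ *of contact type* if $\sum_{j<k}\sigma_f\circ f^j>0$ on $\mathbb D$ for some $k$.

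*The form $d\lambda_H$ has a positive contact primitive if and only if $f_H$ is of contact type.*

This is the familiar averaging criterion ([Su], [McD]). A contact primitive differs from $\lambda_H$ by an exact form, so its existence forces the sums above to grow linearly.

Conversely, let $Z$ be a positive generator of the kernel, with flow $\Phi^v$, and put $h=\lambda_H(Z)$. If $f_H$ is of contact type, then for some $L$ the average $\bar h=L^{-1}\int_0^Lh\circ\Phi^v\,dv$ is positive on $S^3$. The function
$$\varphi=\frac1L\int_0^L(L-v)\,h\circ\Phi^v\,dv$$
satisfies $(\lambda_H+d\varphi)(Z)=\bar h>0$. So $\lambda_H+d\varphi$ is a positive contact form. □

*The family $f_H$ contracts through maps of contact type in $\mathcal G^\partial\cap\mathcal G_{a-1}$.*

Corollary 3.4 provides a contraction $f_u$ in $\mathcal G^\partial\cap\mathcal G_{a-1}$. Under rescaling,
$$\sigma_{f^{[\mu]}}(z)=1-\mu^2+\mu^2\sigma_f(z/\mu),$$
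where $\sigma_f$ is extended by 1. So rescaling preserves contact type, as well as the lower torsion. For small $\mu_0$, all the maps $f_u^{[\mu_0]}$ have $\sigma>0$. We first rescale $f_H$ down to $\mu_0$, and then follow $f_u^{[\mu_0]}$. □

We now have an extension of the family $f_H$ to a family $f$ over a ball, and we lift it to Hamiltonians. By convexity, extend the family $H$ to a family $H'$ over the ball, with flows $\Phi_{H'}^t$. The maps $g=f_{H'}^{-1}f$ are compactly supported, and they are the identity over the boundary sphere. Choose isotopies $g_t$ from the identity to $g$ which are stationary near $t=0,1$ and constant over the boundary sphere. The isotopies $\Phi_{H'}^tg_t$ are generated by Hamiltonians in $\mathcal H$. These extend the family $H$ and have time one maps $f$.

Each of the resulting forms $d\lambda_H$ has a positive contact primitive. Such primitives form a convex set, and the contact condition is open. A partition of unity therefore selects them continuously over the ball. Over the sphere, a linear homotopy joins the selected primitives to the given ones. All these forms lie in $\mathcal A_a$, so the original family is null-homotopic. ∎

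**Corollary 4.3:**

*(a) Every form in $\mathcal A_1$ can be joined to $\lambda_0$ through dynamically convex forms. More generally, every sphere of forms in $\mathcal A_1$ contracts through dynamically convex forms.*

*(b) Every form in $\mathcal A_0$ can be joined to $\lambda_0$ through forms whose closed orbits all have positive rotation number, and hence Conley–Zehnder index at least 1.*

**Proof:** Let $\lambda\in\mathcal A_a$. A closed orbit $\gamma$ off $B$ has $\Delta t=k\ge1$, where $k$ is its linking number with $B$. Applying (3) to its iterates gives $\rho(\gamma)>ak$. Along $B$, the lower bound on $dt(X)$ makes $\operatorname{rot}_1$ grow at a positive rate, so $\rho(B)>1$ by Lemma 4.1.

Thus the forms in $\mathcal A_1$ are dynamically convex, and those in $\mathcal A_0$ have only positive rotation numbers. Both spaces contain $\lambda_0$, and Theorem 4.2 applies. ∎

**Remarks:**

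1. Orientation preserving diffeomorphisms of $S^3$ are isotopic to the identity ([C]). So the paths in Corollary 4.3 also exist for any form which such a diffeomorphism takes into $\mathcal A_1$ or $\mathcal A_0$.

2. Dynamical convexity asks that $\rho(\gamma)>1$, while membership in $\mathcal A_1$ gives $\rho(\gamma)>k$ for an orbit linking $B$ $k$ times. Suppose a dynamically convex form lies only in $\mathcal A_a$, for some $0<a<1$. Along our deformation, all orbits with $k\ge1/a$ keep index at least 3. The twists may create orbits with smaller linking number and index 1 or 2, and we do not know how to avoid them.
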